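# ASYMPTOTIC ORBITS AND NATURAL NONEQUILIBRIUM STATES.

Claude

*Autonomous unpublished manuscript*

*Abstract. We give a short proof of Ruelle's isomorphism theorem for a finite quantum system coupled to infinite reservoirs and driven by time dependent forces. Hypotheses and conclusion are unchanged. Modulo functions which vanish in the distant past, the interacting orbits form one closed subalgebra, and the free orbits of the reservoirs form another. An inequality for the distance between two orbits shows that these subalgebras coincide. The existence of the two Møller limits, their ranges, and the fact that they are mutually inverse are all read off from this equality.*

## 0 Introduction.

The scattering theory of $C^*$-dynamical systems goes back to Hepp [8] and Robinson [10] (see also [3], Section 5.4). Ruelle [11] used it to construct nonequilibrium states of a finite system $\Sigma$ in contact with reservoirs $R_1,R_2,\ldots$ His construction rests on Theorem 1.6 of [11]. This states that, if certain commutators are integrable in time, the algebra $\mathcal A$ of the whole system is isomorphic to the algebra $\mathcal A_>$ of the reservoirs alone, by a map which turns the interacting evolution into the free one. Our purpose is to simplify the proof of that theorem.

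The argument of [11] has four stages. Integral equations are derived for the two products of one evolution with the inverse of the other. Both products are shown to converge, by the method of Cook [5]. One limit is then shown to take values in $\mathcal A_>$, by means of a Lipschitz estimate and a study of matrix entries. Finally the two limits are shown to be mutually inverse. The later accounts known to me (Fröhlich, Merkli and Ueltschi [7], Aschbacher, Jakšić, Pautrat and Pillet [1], Ben Sâad and Pillet [2], Dereziński, Jakšić and Pillet [6]) present the construction for time independent forces. They too begin with the existence of the limits, and leave the range as a separate question.

Here the isomorphism is obtained first, and the limits afterwards. Given an orbit of one evolution, we choose an orbit of the other which is close to it at a single early time, and observe that the two were close at all earlier times. Approximation is enough, because each family of orbits is closed.

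The ingredients are classical. The description of scattering as a pairing of asymptotic orbits is the textbook one ([9], Section XI.1). The quotient algebra used below is a variant of the one familiar from the asymptotic morphisms of Connes and Higson [4]. Lemma 1.1 is a scalar form of Cook's estimate. The idea that commutators with the observables of $\Sigma$ control the distance to $\mathcal A_>$ is taken from [11]. What I believe to be new is the way in which they are combined.

Section 1 contains the assumptions and the complete proof, which uses no result from the references. In Section 2 we recover the natural nonequilibrium states and compare the two proofs.

## 1 Assumptions (A) and the isomorphism theorem.

The conditions **(A1)**–**(A5)** below are those of [11].

**(A1)** *The algebra $\mathcal A$ is the spatial tensor product of finitely many unital $C^*$-algebras $\mathcal A_0,\mathcal A_1,\ldots$, where $\mathcal A_0=M_n(\mathbf C)$, $n\ge1$.*

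Let $\mathcal A_>$ be the tensor product of the $\mathcal A_a$ with $a>0$. Elements of $\mathcal A$ are then $n\times n$ matrices over $\mathcal A_>$. We identify $\mathcal A_0$ with $\mathcal A_0\otimes\mathbf 1_>$, and $\mathcal A_>$ with $\mathbf 1_0\otimes\mathcal A_>$.

**(A2)** *The interacting evolution $(\alpha^t)_{t\in\mathbf R}$ is a family of $*$-automorphisms of $\mathcal A$, not necessarily a group. The free evolution is $\breve\alpha^t=\otimes_{a\ge0}\breve\alpha_a^t$, where each $(\breve\alpha_a^t)$ is a one-parameter group of $*$-automorphisms of $\mathcal A_a$.*

All these maps are isometries, and $\breve\alpha^t$ restricts to an automorphism $\breve\alpha^t_>$ of $\mathcal A_>$. Put
$$\alpha(t,s)=(\alpha^t)^{-1}\alpha^s,\qquad\breve\alpha(t,s)=\breve\alpha^{s-t},\qquad\breve\alpha_>(t,s)=\breve\alpha_>^{s-t}.$$

**(A3)** *A dense set $\mathcal D\subset\mathcal A$ is given, together with an open interval $I_s$ centered at each $s\in\mathbf R$. For $D\in\mathcal D$ and $t\in I_s$, both $\breve\alpha(t',t)\alpha(t,s)D$ and $\alpha(t',t)\breve\alpha(t,s)D$ are norm differentiable functions of $t'\in I_s$.*

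**(A4)** *The interaction is a bounded continuous function $h=h^*$ on $\mathbf R$, with values in a finite dimensional subspace $\mathcal F$ of $\mathcal A$ containing $\mathcal A_0$. For $t\in I_s$ and $X\in\alpha(t,s)\mathcal D\cup\breve\alpha(t,s)\mathcal D$,*
$$\frac{d}{dt'}\big(\alpha(t',t)X-\breve\alpha(t',t)X\big)\Big|_{t'=t}=-i[h(t),X].$$

We call
$$A(t)=(\alpha^t)^{-1}A,\qquad\breve B(t)=\breve\alpha^{-t}B$$
the *interacting orbit* of $A$ and the *free orbit* of $B$. Thus $A(t')=\alpha(t',t)A(t)$ and $\breve B(t')=\breve\alpha(t',t)\breve B(t)$.

### 1.1 Lemma.

*Let $A,B\in\mathcal A$ and $d(t)=\|A(t)-\breve B(t)\|$. If $X(\cdot)$ is either one of the orbits $A(\cdot)$, $\breve B(\cdot)$, then for $a\le b$*
$$|d(b)-d(a)|\le\int_a^b dt\,\|[h(t),X(t)]\|.\tag{1}$$

Suppose first that $[a,b]\subset I_s$ and $A(s),\breve B(s)\in\mathcal D$. Then $X(\cdot)$ is continuous on $I_s$, by **(A3)** with $t=s$, and **(A4)** applies to $X(t)$ for every $t\in I_s$. Since both evolutions are isometric,
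$$d(t)=\|\breve\alpha(t',t)A(t)-\breve B(t')\|=\|A(t')-\alpha(t',t)\breve B(t)\|.$$
Compare $d(t')=\|A(t')-\breve B(t')\|$ with the first expression if $X(\cdot)=A(\cdot)$, and with the second if $X(\cdot)=\breve B(\cdot)$. The triangle inequality and **(A4)** give
$$|d(t')-d(t)|\le\|\alpha(t',t)X(t)-\breve\alpha(t',t)X(t)\|=|t'-t|\,\|[h(t),X(t)]\|+o(|t'-t|).$$
This implies (1) by the mean value inequality. [The continuous functions $\pm d(t)-\int_a^tdu\,\|[h(u),X(u)]\|$ have upper right derivatives $\le0$ everywhere, so they are nonincreasing.]

The pairs $(A,B)$ just considered are dense in $\mathcal A\times\mathcal A$. When $A$ and $B$ are approximated in norm, their orbits are approximated uniformly in $t$. As $h$ is bounded, the continuity of $X(\cdot)$ and the inequality (1) hold on $I_s$ for all $A,B$. A general $[a,b]$ splits into finitely many intervals, each contained in some $I_s$, and we add the resulting inequalities. ∎

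The remaining assumption makes the right-hand side of (1) small in the distant past.

**(A5)** *For all $A$ in a dense set $\mathcal E\subset\mathcal A$, all $B$ in a dense set $\mathcal E_>\subset\mathcal A_>$, and all $F\in\mathcal F$, the functions $\|[F,A(t)]\|$ and $\|[F,\breve B(t)]\|$ are integrable on $(-\infty,0]$.*

Let $\mathcal Q$ be the $*$-algebra of bounded functions $f:\mathbf R\to\mathcal A$, modulo those which tend to $0$ at $-\infty$, with the norm $\limsup_{t\to-\infty}\|f(t)\|$. Sending an element to the class of its orbit defines two maps
$$J:\mathcal A\to\mathcal Q,\quad A\mapsto A(\cdot),\qquad\qquad\breve J:\mathcal A_>\to\mathcal Q,\quad B\mapsto\breve B(\cdot).$$
They are $*$-morphisms, and they are isometric because the norm is constant along an orbit. Their ranges are therefore complete, hence closed in $\mathcal Q$.

### 1.2 Proposition.

*The two ranges are equal: $J\mathcal A=\breve J\mathcal A_>$.*

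Let $e_{ij}$ be the matrix units of $\mathcal A_0$. Extend $e_{11},\ldots,e_{n1}$ to a basis $(F_k)$ of $\mathcal F$, and put $p(Y)=\sum_k\|[F_k,Y]\|$ for $Y\in\mathcal A$. If $C$ bounds the coordinates of $h$ in this basis, then $\|[h(t),Y]\|\le Cp(Y)$. Moreover, the matrix entry $Y_{11}=\sum_ie_{i1}Ye_{1i}\in\mathcal A_>$ satisfies
$$\|Y-Y_{11}\|=\Big\|\sum_i[Y,e_{i1}]e_{1i}\Big\|\le p(Y).\tag{2}$$
Letting $a\to-\infty$ in (1), we find for $A\in\mathcal A$, $B\in\mathcal A_>$, every $t$, and either choice of $X(\cdot)$,
$$\|JA-\breve JB\|\le\|A(t)-\breve B(t)\|+C\int_{-\infty}^tds\,p(X(s)).\tag{3}$$

Given $B\in\mathcal E_>$ and $t$, apply (3) with $A=\alpha^t\breve B(t)$. The first term on the right vanishes, so that
$$\operatorname{dist}(\breve JB,\,J\mathcal A)\le C\int_{-\infty}^tds\,p(\breve B(s)).$$
Given $A\in\mathcal E$ and $t$, apply (3) with $B=\breve\alpha^t(A(t)_{11})\in\mathcal A_>$. In view of (2),
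$$\operatorname{dist}(JA,\,\breve J\mathcal A_>)\le p(A(t))+C\int_{-\infty}^tds\,p(A(s)).$$
The left-hand sides do not depend on $t$. By **(A5)** both integrals tend to $0$ as $t\to-\infty$, and the integrable function $p(A(t))$ has lower limit $0$. Both distances are thus zero. Since the ranges are closed and $\mathcal E$, $\mathcal E_>$ are dense, each range contains the other. ∎

We can now state Theorem 1.6 of [11].

### 1.3 Theorem (Ruelle).

*Assume **(A1)**–**(A5)**. For each $t\in\mathbf R$ one can find a $*$-isomorphism $\omega_t$ of $\mathcal A$ onto $\mathcal A_>$ which satisfies, for all $A\in\mathcal A$ and $B\in\mathcal A_>$,*
$$\lim_{s\to-\infty}\breve\alpha(t,s)\alpha(s,t)A=\mathbf 1_0\otimes\omega_tA,$$
$$\lim_{s\to-\infty}\alpha(t,s)\breve\alpha(s,t)(\mathbf 1_0\otimes B)=\omega_t^{-1}B,$$
*with convergence in norm. Furthermore $\omega_t\alpha(t,\tau)=\breve\alpha_>(t,\tau)\omega_\tau$.*

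By Proposition 1.2,
$$\omega_t=\breve\alpha_>^{-t}\,\breve J^{-1}J\,\alpha^t$$
is a well defined $*$-isomorphism of $\mathcal A$ onto $\mathcal A_>$. Both sides of the intertwining relation are equal to $\breve\alpha_>^{-t}\breve J^{-1}J\alpha^\tau$. The equation $B=\omega_tA$ means $J\alpha^tA=\breve J\breve\alpha^tB$, that is,
$$\lim_{s\to-\infty}\|\alpha(s,t)A-\breve\alpha(s,t)B\|=0.$$
Applying the isometry $\breve\alpha(t,s)$ inside the norm gives the first limit. Applying $\alpha(t,s)$ instead gives the second. ∎

## 2 Nonequilibrium states.

The natural nonequilibrium states of [11] are obtained from the theorem just as in that paper.

### 2.1 Corollary.

*Let $\sigma$ be an $(\breve\alpha^t)$-invariant state on $\mathcal A$, for instance a product of KMS states at different temperatures. Let $\sigma_>$ be its restriction to $\mathcal A_>$. Then for every $A\in\mathcal A$ the limit*
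$$\rho_t(A)=\lim_{s\to-\infty}\sigma(\alpha(s,t)A)$$
*exists and equals $\sigma_>(\omega_tA)$. It is therefore independent of the initial state of $\Sigma$.*

By invariance, $\sigma(\alpha(s,t)A)=\sigma(\breve\alpha(t,s)\alpha(s,t)A)$, and Theorem 1.3 applies. ∎

### 2.2 Remarks.

Each of the four stages of the proof in [11] has been reduced or removed.

* The two operator valued integral equations (Lemma 1.1 of [11]) are replaced by the single scalar inequality (1).
* The construction of the two limits (Proposition 1.3 of [11]) is not needed. Completeness of the algebras enters only through the closedness of the range of an isometry.
* The identification of the range (Proposition 1.4 of [11]) is no longer a separate step. The inclusion $J\mathcal A\subset\breve J\mathcal A_>$ expresses both that the first limit exists and that it lies in $\mathcal A_>$. To prove it we need $A(t)$ to approach $\mathcal A_>$ only along some sequence of times. Integrability gives this directly, so the Lipschitz argument disappears.
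* The verification that the limits are mutually inverse (Proposition 1.5 of [11]) is not needed, since $\breve J^{-1}J$ is invertible by construction.

The KMS analyticity and the linear response formula of [11] are further results about the states $\rho_t$. They are not reproved here, and their derivations in [11] are unaffected.
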